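\documentclass{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
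\numberwithin{equation}{section}
\title{The Babai--Goodman--Pyber theorem for arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng showed that $b_0=1+\log_9(168\cdot24^{1/3})$ is the best exponent in the
Babai--Goodman--Pyber bound $[X:\Rad(X)]\le[X:H]^{b_0}$, where $H$ is a soluble
subgroup of a finite group $X$. We remove the hypothesis on $H$ and strengthen
the conclusion, keeping the same constants. Every subgroup $H$ of index $n>1$
has a normal subgroup $N$, subnormal in $X$, such that the product of the
minimal permutation degrees of the composition factors of $H/N$ is at most
$24^{-1/3}n^{b_0-1}$. We determine all cases of equality. It follows that
$[X:\Rad(X)]\le24^{-1/3}n^{b_0}[H:\Rad(H)]$, and likewise for the radical of any
Fitting class of soluble groups. We also obtain the optimal form of the
generalised P\'alfy--Wolf theorem of Eberhard, Maini, Sabatini and Tracey.
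\end{abstract}
\maketitle

\section{Introduction and main results}

All groups in this paper are finite, and $\Rad(X)$ is the soluble radical of
$X$. By a theorem of Babai, Goodman and Pyber \cite[Theorem~2.13]{BGP}, a soluble
subgroup $H\le X$ forces $[X:\Rad(X)]\le[X:H]^c$, with $c$ an absolute constant.
Zheng \cite[Theorem~A]{Zheng} found that the best constant is $c=b_0$, where
\[
\delta=24^{1/3},\qquad r_0=\log_9(168\delta)\approx2.8141,\qquad b_0=1+r_0,
\]
and that a factor $\delta^{-1}$ can be gained when $X$ is insoluble. More
recently, Yang, Yang and Zhong \cite{YYZ} proved Vdovin's conjecture that five
conjugates of $H$ intersect trivially when $\Rad(X)=1$. These results all require
$H$ to be soluble, and they say nothing when $X$ is soluble.

We prove a sharp inequality for every subgroup of every group. The
\emph{subnormal core} $H_{sX}$ is the subgroup generated by all subnormal
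subgroups of $X$ contained in $H$. It is normal in $H$, and it is subnormal in
$X$ by Wielandt's join theorem. For a simple group $S$, possibly abelian, let
$\mu(S)$ be the least index of a proper subgroup. If $G$ has composition factors
$S_1,\dots,S_m$, counted with multiplicity, put
\[
w(G)=\mu(S_1)\cdots\mu(S_m).
\]
Thus $w(G)=|G|$ for soluble $G$. This is the invariant $\mu_{\rm cf}$ of Eberhard,
Maini, Sabatini and Tracey \cite{EMST}. Finally, let $W_j$ be the iterated wreath
product of $j\ge0$ copies of $\Sym(4)$, acting on $k=4^j$ points. Its order is
$\delta^{k-1}$.

\begin{theoremA}
Let $H$ be any proper subgroup of a group $X$. Then
\[
w(H/H_{sX})\le\delta^{-1}[X:H]^{r_0}.
\]
Equality holds if and only if, for some $j\ge0$, the group induced by $X$ on the
cosets of $H$ is $\mathrm{P\Gamma L}_2(8)\wr W_j$ in its product action of degree
$9^{4^j}$.
\end{theoremA}

So neither the exponent nor the coefficient can be lowered. For a Fitting class
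$\fF$, write $X_\fF$ for the largest normal $\fF$-subgroup of $X$.

\begin{theoremB}
Let $H$ be any proper subgroup of a group $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[X:\Rad(X)]\le\delta^{-1}[X:H]^{b_0}\,[H:\Rad(H)]$.
\item $[X:X_\fF]\le\delta^{-1}[X:H]^{b_0}\,[H:H_\fF]$ for every Fitting class
$\fF$ of soluble groups.
\item If $H$ is soluble, then $H$ contains a subnormal subgroup of $X$ whose
index in $X$ is at most $\delta^{-1}[X:H]^{b_0}$.
\item If a soluble subgroup $U\le X$ has exactly $n>1$ conjugates, then
$[U:U\cap\Rad(X)]\le\delta^{-1}n^{r_0}$.
\end{enumerate}
\end{theoremB}

Zheng's inequalities are the case of (i) in which $H$ is soluble. They also follow
from (iii), because soluble subnormal subgroups lie in the radical. Applying
them to $\Rad(H)$ would give (i) only with $[H:\Rad(H)]$ raised to the power
$b_0$. Part (ii) covers, for instance, the soluble $\pi$-groups and the groups of
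Fitting length at most $\ell$, with an exponent independent of $\pi$ and $\ell$.
We do not claim that $b_0$ is optimal for each individual class.

Let $\beta=\log_9(48\delta)\approx2.24399$. P\'alfy \cite{Palfy} and Wolf
\cite{Wolf} bounded the order of a soluble primitive group of degree $n$ by
$\delta^{-1}n^{1+\beta}$. Pyber \cite[Theorem~2.10]{Pyber} proved the same bound
for the product of the orders of the abelian composition factors of any primitive
group. In \cite[Theorem~1.8]{EMST} all composition factors are included, with
the bound $w(G)<n^5$. We show that including them costs nothing.

\begin{theoremC}
If $G$ is a primitive permutation group of degree $n\ge2$, then
$w(G)\le\delta^{-1}n^{1+\beta}$. If $G$ is a completely reducible group on a
finite vector space $V\ne0$, then $w(G)\le\delta^{-1}|V|^\beta$. Both bounds are
attained infinitely often.
\end{theoremC}

Allowing arbitrary subgroups is what makes the proof of Theorem~A work. The
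inequality can be multiplied along a chain of subgroups, so only maximal
subgroups have to be examined. Using the classification of finite simple groups,
we then prove one estimate for maximal subgroups of simple groups
(Theorem~\ref{thm:uniform}). We do not use the theorems of \cite{Zheng} or
\cite{YYZ}, but we take several ideas from \cite{Zheng}: the extremal examples,
the passage from the socle to its simple factors, and the treatment of groups of
Lie type by minimal indices and the Borel--Tits theorem. The induction proving
Theorem~C follows the scheme of \cite[Section~4]{EMST}, where the nonabelian
factors are estimated separately.

Section~\ref{sec:chain} contains the reduction to primitive groups and the
examples. Theorem~C is proved in Section~\ref{sec:PW}. The estimate for simple
groups occupies Sections~\ref{sec:uniform}--\ref{sec:exceptional}, and
Theorems~A and~B are deduced in Section~\ref{sec:proofs}. Decimal exponents are
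exact. We use $2.88<\delta<2.9$, $2.24<\beta<2.25$ and $2.8<r_0$ freely.

\section{The reduction to primitive groups and sharpness}\label{sec:chain}

Clearly $w(G)\le|G|$, and $w(G)=w(N)w(G/N)$ for $N\trianglelefteq G$. In
particular, $w(K)\le w(G)$ whenever $K$ is subnormal in $G$.

\begin{lemma}\label{lem:w}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is a subdirect product of $G_1,\dots,G_t$, then
$w(G)\le\prod_iw(G_i)$.
\item If $S$ is a composition factor of a permutation group of degree $h$, then
$\mu(S)\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the kernel of the projection of $G$ to $G_2\times\dots\times G_t$ is
isomorphic to a normal subgroup of $G_1$; now use induction. For (b), write
$S=A/B$ with $A\le\Sym(h)$, and take a chain of pointwise stabilisers
$A=A_0\ge A_1\ge\dots\ge1$ with indices at most $h$. If $i$ is least with
$A_iB\ne A$, then $[A:A_iB]=[A_{i-1}B:A_iB]\le h$.
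\end{proof}

Call a primitive group of degree $n\ge2$ with point stabiliser $M$ \emph{good} if
$\delta w(M)\le n^{r_0}$.

\begin{proposition}\label{prop:chain}
Suppose that all primitive groups of order at most $|X|$ are good. Let
$H=H_0<H_1<\dots<H_\ell=X$, with each subgroup maximal in the next. Then
\[
w(H/H_{sX})\le\delta^{-\ell}[X:H]^{r_0}
\qquad\text{and}\qquad
w(H)\le\delta^{-\ell}[X:H]^{r_0}w(X).
\]
\end{proposition}

\begin{proof}
Let $C_i$ be the core of $H_{i-1}$ in $H_i$. Put $N_0=H$ and
$N_i=N_{i-1}\cap C_i$, so that $N_i\trianglelefteq H$. If $N_{i-1}$ is subnormal
in $H_{i-1}$, then $N_i$ is subnormal in $C_i$, and hence in $H_i$. By induction
this holds for all $i$. Therefore $N_{i-1}/N_i\cong N_{i-1}C_i/C_i$ is subnormal
in $H_{i-1}/C_i$, which is a point stabiliser of the primitive group $H_i/C_i$.
It follows that
\[
w(N_{i-1}/N_i)\le w(H_{i-1}/C_i)\le\delta^{-1}[H_i:H_{i-1}]^{r_0}.
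\]
Multiplying gives $w(H/N_\ell)\le\delta^{-\ell}[X:H]^{r_0}$. As $N_\ell$ is
subnormal in $X$, we have $N_\ell\le H_{sX}$ and $w(N_\ell)\le w(X)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
The pairs $(X,H)$ described in Theorem~A attain equality.
\end{proposition}

\begin{proof}
Factoring out the core of $H$ changes neither side. So let
$X=\mathrm{P\Gamma L}_2(8)\wr W_j$ and $H=\mathrm{A\Gamma L}_1(8)\wr W_j$, and put
$k=4^j$. As $H$ is soluble and $\Rad(X)=1$, we have $H_{sX}=1$. Finally,
$w(H)=168^k\delta^{k-1}=\delta^{-1}(9^k)^{r_0}$.
\end{proof}

\begin{remark}
A point stabiliser in $W_j$ shows that the core cannot replace the subnormal core
in Theorem~A. The pair $\Sym(n-1)<\Sym(n)$ shows that no positive power of the
order can replace $w$.

Nor does Theorem~B(iii) come from a bounded number of conjugates. Let $X$ be the
automorphism group of the rooted ternary tree of depth $j$, and suppose that the
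pointwise stabiliser of a nonempty set $\Lambda$ of leaves is subnormal. Since
$\Sym(2)$ is not subnormal in $\Sym(3)$, every internal vertex above $\Lambda$ has
at least two children leading to $\Lambda$. Hence $|\Lambda|\ge2^j$.
\end{remark}

\section{Permutation groups and linear groups}\label{sec:PW}

Let $T$ be a nonabelian simple group. Then $\mu(T)^2\le|T|$ by \cite{Lev}, and
$|\Out(T)|\le3\log_2\mu(T)$ by \cite[Lemma~7.7]{GMP}. As $\mu(T)\ge5$, the latter
gives
\begin{equation}\label{eq:out}
\delta|\Out(T)|<\mu(T)^2.
\end{equation}

Suppose that $G$ is primitive of degree $n$, with point stabiliser $M$ and
nonabelian socle $S=T_1\times\dots\times T_k$, where $T_i\cong T$. Then $C_G(S)=1$
and $n=[S:M\cap S]$. By the O'Nan--Scott theorem \cite[Chapter~4]{DM}, either
\begin{enumerate}[label=\textup{(\Roman*)}]
\item the projection of $M\cap S$ to each $T_i$ is a proper subgroup, or
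\item $M\cap S\cong T^{k'}$ with $k'\le k/2$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:degree}
n\ge\mu(T)^k.
\end{equation}

For classical groups we shall need a bound that is better than $|V|^\beta$ over
large fields. For a prime power $q=p^f$, define
\[
\gamma(q)=q^\beta\quad(q=2,3),\qquad\gamma(q)=2q^{3/2}\quad(q\ge4).
\]
Then $\gamma(q)\le q^\beta$ for all $q$. Also $4.73<\gamma(2)<5$ and
$11.76<\gamma(3)<12$.

\begin{proposition}\label{prop:PW}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G\le\Sym(n)$ is primitive and $n\ge2$, then
$w(G)\le\delta^{-1}n^{1+\beta}$.
\item If $G\le\Sym(n)$, then $w(G)\le\delta^{n-1}$. Equality holds only if $G$ is
permutation isomorphic to some $W_j$.
\item If $G\le\GL_n(q)$ and $O_p(G)=1$, then $w(G)\le\delta^{-1}\gamma(q)^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. For each $n$ we prove (a), then (b), and then (c) by
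induction on $q$.

\step{(a).} If $G$ is affine, then $n=p^d$ with $d<n$, and (c) gives
$w(G)\le n\delta^{-1}\gamma(p)^d\le\delta^{-1}n^{1+\beta}$. Otherwise
$T^k\le G\le\Aut(T)\wr\Sym(k)$ with $k<n$. By (b), \eqref{eq:out} and
\eqref{eq:degree},
\[
w(G)\le\bigl(\mu(T)|\Out(T)|\bigr)^k\delta^{k-1}
<\delta^{-1}\mu(T)^{3k}\le\delta^{-1}n^3.
\]

\step{(b).} For $n\le4$ we have $n!\le\delta^{n-1}$, with equality just for
$n=1,4$. Let $n\ge5$. If $G$ is primitive, use (a) and $n^{1+\beta}<\delta^n$. If
$G$ is intransitive, then Lemma~\ref{lem:w}(a) and induction give
$w(G)\le\delta^{n-2}$.

Otherwise $G$ is transitive with $t$ blocks of size $m$, where $1<t<n$. Let $K$ be
the kernel of the action on blocks, and let $K_i$ be the group that $K$ induces on
the $i$th block. Then
\[
w(G)\le w(G/K)\prod_iw(K_i)\le\delta^{t-1}\delta^{t(m-1)}=\delta^{n-1}.
\]
If equality holds, then $G/K$ and all $K_i$ are iterated wreath products of
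$\Sym(4)$. They are soluble, so $K=\prod_iK_i$. The group $D$ induced on the first
block by its stabiliser satisfies $K_1\trianglelefteq D$ and
$w(D)\le\delta^{m-1}=w(K_1)$. Hence $D=K_1$, and $G=K_1\wr(G/K)$.

\step{(c), Step 1. Reduction to primitive linear groups.}
If $n=1$, then $w(G)\le q-1<\gamma(q)/\delta$. Let $n\ge2$ and $V=\F_q^n$. The
kernel of $G$ on the sum of the composition factors of $V$ is a normal
$p$-subgroup, so we may assume that $V$ is completely reducible. If $V$ is
reducible, apply Lemma~\ref{lem:w}(a) and induction. Suppose that $V$ is
irreducible and that $G$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$,
with $t>1$. The kernel of this permutation action is completely reducible, by
Clifford's theorem. Hence (b) and induction give
\[
w(G)\le\delta^{t-1}\bigl(\delta^{-1}\gamma(q)^{n/t}\bigr)^t=\delta^{-1}\gamma(q)^n.
\]
Thus we may take $G$ to be primitive. Replacing $G$ by $GZ$, we may also assume
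that $G$ contains the group $Z$ of all nonzero scalars.

\step{Step 2. Field extensions and tensor products.}
Every $K\trianglelefteq G$ is homogeneous on $V$. It therefore spans an algebra
$A\cong M_d(\F_{q^e})$, which is normalised by $G$.

Suppose that $e>1$, and put $m=n/e$. The centraliser $C$ of $Z(A)$ in $G$ is
normal, has index at most $e$, and lies in $\GL_m(q^e)$. By induction,
$w(G)\le\delta^{-1}e2^mq^{3n/2}$. This suffices for $q\ge3$, because
$e2^m\le2^n$ and $2q^{3/2}\le\gamma(q)$. For $q=2$ it suffices if
$m+\log_2e\le0.74\,em$, which holds unless $m=1$ or $e=m=2$. If $m=1$, then
$w(G)\le n(2^n-1)<\delta^{-1}2^{\beta n}$. If $e=m=2$, then $C\le C_3\times A_5$,
so $w(G)\le72<\delta^{-1}2^{4\beta}$.

Next suppose that $e=1$ and $1<d<n$. Then $G$ preserves a decomposition
$V_1\otimes V_2$ with factors of dimensions $d$ and $n/d$. So $G/Z$ is a subdirect
product of $G_1/Z$ and $G_2/Z$, where each $G_i\le\GL(V_i)$ is irreducible. As
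$d+n/d\le n$, induction gives $w(G)\le w(G_1)w(G_2)\le\delta^{-2}\gamma(q)^n$.

We may now assume that every nonscalar normal subgroup is absolutely irreducible.
Let $K/Z$ be a minimal normal subgroup of $G/Z$. Then $C_G(K)=Z$.

\step{Step 3. The case where $K/Z$ is an elementary abelian $r$-group.}
Here $1\ne K'\le Z$, so $r\mid q-1$ and $q\ge3$. Representatives of the cosets of
$Z$ in $K$ span $M_n(\F_q)$. They are linearly independent, since they afford
distinct linear characters of $K$ under conjugation. Thus $[K:Z]=n^2$, and
$n=r^a$ for some $a$. The group $C_G(K/Z)/Z$ embeds in $\operatorname{Hom}(K/Z,Z)$,
so $C_G(K/Z)=K$. Hence $G/K$ is an irreducible subgroup of $\GL_{2a}(r)$.

If $n=2$, then $w(G)\le24(q-1)\le\delta^{-1}\gamma(q)^2$; the second inequality is
an equality for $q=3$. Let $n\ge3$. Since $2a\le n$ and $r<q$, induction gives
\[
\delta w(G)\le(q-1)n^{2+2\beta}<(q-1)n^{6.5}.
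\]
The ratio $\gamma(q)^n/((q-1)n^{6.5})$ increases with both $q\ge3$ and $n\ge3$.
It exceeds $1$ at $(n,q)=(3,4)$ and $(4,3)$, since $3\cdot3^{6.5}<16^3$ and
$2^{14}<\gamma(3)^4$. The pair $(3,3)$ does not occur.

\step{Step 4. The case $K/Z\cong T^t$, with $T$ nonabelian simple.}
Now $K=K'Z$, and $K'$ is a central product of $t$ conjugate quasisimple groups. An
element centralising $K/Z$ centralises the perfect group $K'$, so
$G/Z\le\Aut(T)\wr\Sym(t)$. The module $V$ is a tensor product of $t$ absolutely
irreducible modules for the quasisimple factors, all of one dimension $d\ge2$.
Thus $n=d^t\ge dt$ and $T\le\PGL_d(q)$. In particular, $(q-1)\mu(T)<q^d$. By (b),
\[
w(G)\le(q-1)\bigl(\mu(T)|\Out(T)|\bigr)^t\delta^{t-1}
\le\delta^{-1}\bigl(\delta|\Out(T)|q^d\bigr)^t.
\]
It is enough to show that $\delta|\Out(T)|\le(\gamma(q)/q)^d$.

The left side is at most $9d\log_2q$. This is small enough if $q\ge3$ and $d\ge3$,
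or if $q=2$ and $d\ge5$. If $q=2$ and $d\in\{3,4\}$, then $T\le A_8$, so
$|\Out(T)|\le4$; and $4\delta<(\gamma(2)/2)^3$. If $d=2$, then $q\ge4$, and by
Dickson's theorem $T$ is $A_5$ or $\PSL_2(q_0)$ for a subfield $\F_{q_0}$ of $\F_q$.
Hence $\delta|\Out(T)|\le2\delta f<4q=(\gamma(q)/q)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The bounds follow from parts (a) and (c), as $\gamma(q)\le q^\beta$. They are
attained by the usual soluble examples: $\GL_2(3)\wr W_j$ on $\F_3^{2\cdot4^j}$,
and the corresponding affine groups.
\end{proof}

\section{A uniform estimate for simple groups}\label{sec:uniform}

\begin{theorem}\label{thm:uniform}
Let $M$ be a maximal subgroup of a nonabelian simple group $T$. Then
\begin{equation}\label{eq:star}
\delta\,|\Out(T)|\,w(M)\le[T:M]^{2.8},
\end{equation}
unless $T$ is $\PSL_2(8)$ or $\PSL_3(3)$ and $M$ is parabolic.
\end{theorem}

Until the end of Section~\ref{sec:exceptional}, $M$ is maximal in $T$, and we write
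$o=|\Out(T)|$ and $h=[T:M]$. Let $c(M)$ be the product of the orders of the
abelian composition factors of $M$. For groups of Lie type over $\F_q$, with
$q=p^f$, we take the orders of $T$ and $\Out(T)$ from \cite[Section~5.1]{KL} and
the values of $\mu(T)$ from \cite[Table~4]{GMPS}. Note that $2f\le q$.

\begin{lemma}\label{lem:crit}
Each of the following conditions implies \eqref{eq:star}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta|\Aut(T)|\le h^{3.8}$.
\item $M$ has at most one nonabelian composition factor, and
$3\,o\,c(M)\le h^{1.8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $o\,w(M)\le o|M|=|\Aut(T)|/h$, which gives (a). In case (b),
Lemma~\ref{lem:w}(b) gives $w(M)\le c(M)h$.
\end{proof}

\begin{lemma}\label{lem:index}
Inequality \eqref{eq:star} holds if $T$ has type $\PSU_3$, $\PSU_5$, $\PSp_4$, $G_2$,
$F_4$, ${}^2E_6$, ${}^3D_4$, ${}^2F_4$, ${}^2B_2$ or ${}^2G_2$, or is the Tits group.
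\end{lemma}

\begin{proof}
The formulas just cited give $|\Aut(T)|<a$ and $\mu(T)>b$, with $a$ and $b$ as
follows.
\[
\begin{array}{l|c|c||l|c|c}
T&a&b&T&a&b\\\hline
\PSU_3(q),\ q\ne5&q^9&q^3&{}^2E_6(q)&q^{79}&q^{20}(q+1)\\
\PSU_5(q)&q^{25}&q^7&{}^3D_4(q)&q^{30}&q^9\\
\PSp_4(q),\ q\ge4&q^{11}&q^2(q+1)&{}^2F_4(q),\ q\ge8&q^{27}&q^{10}\\
G_2(q),\ q\ne2,4&q^{15}&q^5&{}^2B_2(q),\ q\ge8&q^6&q^2\\
F_4(q)&q^{53}&q^{15}&{}^2G_2(q),\ q\ge27&q^8&q^3
\end{array}
\]
In each case $3a\le b^{3.8}$. For $\PSp_4$ and ${}^2E_6$ this uses
$(1+1/q)^{3.8}>1+3.8/q$. For $\PSU_3(5)$, $\PSp_4(3)$, $G_2(4)$ and the Tits
group, the pair $(|\Aut(T)|,\mu(T))$ is
\[
(756000,50),\quad(51840,27),\quad(503193600,416),\quad(35942400,1600),
\]
respectively. So Lemma~\ref{lem:crit}(a) applies throughout.
\end{proof}

\section{$\PSL_2(q)$, alternating and sporadic groups}\label{sec:small}

\begin{proposition}\label{prop:L2}
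Theorem~\ref{thm:uniform} holds for $T=\PSL_2(q)$.
\end{proposition}

\begin{proof}
We have $|\Aut(T)|=fq(q^2-1)<f(q+1)^3$. If $q\ge13$ and $q\ne16$, then $h\ge q+1$
and $3f\le(q+1)^{0.8}$, so Lemma~\ref{lem:crit}(a) applies. It also applies for
$q=4,7,11,16$, where $(|\Aut(T)|,\mu(T))$ is $(120,5)$, $(336,7)$, $(1320,11)$,
$(16320,17)$. The closest comparison is $2.9\cdot16320=47328<17^{3.8}$. The case
$q=5$ is the case $q=4$.

If $q=8$ and $M$ is not parabolic, then $h\ge28$. If $q=9$ and $M\not\cong A_5$,
then $h\ge10$. Both cases satisfy Lemma~\ref{lem:crit}(a). For $A_5<\PSL_2(9)$,
inequality \eqref{eq:star} reads $20\delta\le6^{2.8}$.
\end{proof}

\begin{proposition}\label{prop:alt}
Inequality \eqref{eq:star} holds for $T=A_m$ with $m\ge7$.
\end{proposition}

\begin{proof}
Here $o=2$.

\step{Case 1. $M$ is intransitive.}
Then $M$ has index two in $\Sym(k)\times\Sym(m-k)$, where $k\le m/2$. If $k=1$,
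then $2\delta w(M)<6m<h^2$. Let $k\ge2$. As $w(\Sym(j))\le6j$ for all $j$, we have
$2\delta w(M)<108k(m-k)\le27m^2$. On the other hand $h\ge\binom m2\ge3m$, so
$h^{2.8}>21m^{2.8}>27m^2$.

\step{Case 2. $M$ has $b\ge2$ blocks of size $a\ge2$.}
Then $m\ge8$, and
\[
h=\prod_{i=2}^b\binom{ia-1}{a-1}\ge\binom{2a-1}{a-1}^{b-1}
\ge3^{(a-1)(b-1)}\ge3^{m/2-1}.
\]
By Proposition~\ref{prop:PW}(b), it suffices to have $2\delta^m\le3^{1.4m-2.8}$.
This holds for $m=8$, and it persists because $\delta<3^{1.4}$.

\step{Case 3. $M$ is primitive.}
Proposition~\ref{prop:PW}(a) gives $2\delta w(M)<2m^{3.25}$. For $m=7,8$ we have
$h=15$, and $2\cdot8^{3.25}<15^{2.8}$. For $m\ge9$, Bochert's bound
\cite[Theorem~3.3B]{DM} gives $h\ge\frac12\lfloor(m+1)/2\rfloor!\ge m^2/2$, which
is enough.
\end{proof}

\begin{proposition}\label{prop:spor}
Inequality \eqref{eq:star} holds if $T$ is sporadic.
\end{proposition}

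\begin{proof}
The orders and the maximal subgroups of small index, given in \cite{ATLAS} and
\cite[Chapter~5]{Wilson}, show that Lemma~\ref{lem:crit}(a) applies outside the
following table.
\[
\begin{array}{l|l|r||l|l|r}
T&M&h&T&M&h\\\hline
M_{11}&A_6.2,\ \PSL_2(11)&11,\ 12&Suz&G_2(4)&1782\\
M_{12}&M_{11}&12&Co_3&McL.2&276\\
M_{22}&\PSL_3(4)&22&Co_2&\PSU_6(2).2&2300\\
M_{23}&M_{22}&23&Co_1&Co_2&98280\\
M_{24}&M_{23}&24&Fi_{22}&2.\PSU_6(2)&3510\\
HS&M_{22}&100&Fi_{23}&2.Fi_{22}&31671\\
McL&\PSU_4(3)&275&Fi_{24}'&Fi_{23}&306936
\end{array}
\]
In these cases $o\le2$, $c(M)\le2$ and $h\ge11$, so Lemma~\ref{lem:crit}(b)
applies.
\end{proof}

\section{Classical groups}\label{sec:classical}

By the low-dimensional isomorphisms \cite[Section~2.9]{KL}, the classical groups
not yet covered are
\[
\begin{gathered}
\PSL_n(q)\ \ (n\ge3,\ (n,q)\ne(3,2),(4,2)),\qquad\PSU_4(q)\ \ (q\ge3),\qquad
\PSU_n(q)\ \ (n\ge6),\\
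\PSp_n(q)\ \ (n\ge6),\qquad\Omega_n(q)\ \ (n\ge7,\ nq\text{ odd}),\qquad
\PO^\pm_n(q)\ \ (n\ge8).
\end{gathered}
\]
Let $T$ be one of these. Put $Q=q^2$ in the unitary case and $Q=q$ otherwise. Let
$\widehat T\le\GL_n(Q)$ be the corresponding group $\SL$, $\SU$, $\Sp$ or $\Omega$.
Write $z=|Z(\widehat T)|$, and let $\widehat M$ be the preimage of $M$. We have
$o/z\le2f$ unless $T=\PO_n^\pm(q)$. In that case $o/z=2f\gcd(2,q-1)$, except that
the value for $\PO_8^+(q)$ is three times as large.

\begin{proposition}\label{prop:par}
If $M$ is parabolic and $T\ne\PSL_3(3)$, then \eqref{eq:star} holds.
\end{proposition}

\begin{proof}
\emph{Step 1. The Levi complement.}
The group $\widehat M$ is the stabiliser of a totally singular $k$-space, where
every subspace counts as totally singular in the linear case. Put $m=n-k$ in the
linear case, where by duality we take $k\le m$. Otherwise put $m=n-2k$. The
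unipotent radical has order $q^u$, where $u$ is
\[
km,\qquad k(k+2m),\qquad km+k(k+1)/2,\qquad km+k(k-1)/2
\]
in the linear, unitary, symplectic and orthogonal cases respectively. A Levi
complement $L$ has a normal subgroup $Y$, equal to $\SL_m(q)$, $\SU_m(q)$,
$\Sp_m(q)$ or $\Omega^\varepsilon_m(q)$, such that $L/Y$ is isomorphic to a normal
subgroup of $\GL_k(Q)$; see \cite[Section~4.1]{KL}. We have $w(M)=q^uw(L)/z$. Also
$h\ge q^u$, since an opposite unipotent radical meets $\widehat M$ trivially. So
\eqref{eq:star} follows from
\begin{equation}\label{eq:par}
3(o/z)\,w(L)\le q^{1.8u}.
\end{equation}

The central quotient of a quasisimple classical group of dimension $d$ over $\F_Q$
acts faithfully on $(Q^d-1)/(Q-1)$ points. This gives
$w(\GL_k(Q))\le\gcd(k,Q-1)Q^k$, apart from $w(\GL_2(2))=6$ and $w(\GL_2(3))=48$.
Hence
\[
w(\GL_k(Q))\le\alpha Q^k,\qquad\text{where }
\alpha=\tfrac32,\ \tfrac{16}3,\ Q-1\text{ for }Q=2,\ Q=3,\ Q\ge4.
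\]
Similarly $w(Y)\le Q^m$ if $Y$ is quasisimple. Inspecting the other groups $Y$
shows that this bound fails only for $\SL_2(2)=\Sp_2(2)$, $\SL_2(3)=\Sp_2(3)$,
$\SU_3(2)$, $\Omega_4^+(2)$ and $\Omega_4^+(3)$. Their orders are $6$, $24$, $216$,
$36$ and $288$, so $w(Y)\le4Q^m$ in all cases. Define $\Delta$ by
$q^\Delta=q^{1.8u}/Q^{k+m}$.

\step{Step 2. Linear groups.}
Let $k=1$. Then $w(L)<\gcd(m,q-1)q^m$ and $h\ge q^m(1+1/q)$, so \eqref{eq:star}
follows from
\[
6f\gcd(m,q-1)\le q^{0.8m}(1+1/q)^{2.8}.
\]
This is true for $(m,q)=(2,4)$. With $m$ in place of $\gcd(m,q-1)$, it is true for
$(m,q)=(4,2)$, $(3,3)$, $(3,4)$, and for $m=2$ and $q\ge5$. In that form it persists
as $m$ increases, because $3/2<q^{0.8}$.

Let $k\ge2$. If $m\ge3$, then $\Delta\ge5.8$, and \eqref{eq:par} follows from
$6f\alpha\le q^{5.8}$. If $k=m=2$ and $q\ge4$, then $\Delta=3.2$ and
$6f\alpha\le3q^2\le q^{3.2}$. The remaining case is $T=\PSL_4(3)$ with $h=130$. Here
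$|\Aut(T)|=24261120$, and Lemma~\ref{lem:crit}(a) applies.

\step{Step 3. The other groups, with $k=1$.}
Here $w(L)\le(Q-1)Q^m$, so we need $3(o/z)(1-1/Q)\le q^\Delta$. The value of
$\Delta$ is $1.6n-3.4$, $0.8(n-1)$ or $0.8n-2.6$ in the unitary, symplectic and
orthogonal cases. Thus $\Delta\ge3$, which suffices if $o/z\le2f$. For
$\PO_n^\pm(q)$ we have $\Delta\ge3.8$. The left side is at most $9$ if $q=2$, and
at most $18q$ if $q\ge3$. Both values are less than $q^{3.8}$.

\step{Step 4. The other groups, with $k\ge2$.}
For $\PSU_4(q)$ we have $u=4$ and $w(L)\le2q^4$, so \eqref{eq:par} follows from
$12f\le q^{3.2}$. In the remaining cases $\Delta$ is
\[
1.8k^2-2k+(3.6k-2)m,\qquad0.9k^2-0.1k+(1.8k-1)m,\qquad0.9k^2-1.9k+(1.8k-1)m
\]
for the three types. Using $2k+m\ge6$, $6$, $7$ respectively, we obtain
$\Delta\ge6.8$. It therefore suffices to have $12(o/z)\alpha\le q^{6.8}$. The left
side is at most $108$ for $q=2$, at most $768$ for $q=3$, and at most $72q^3$ for
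$q\ge4$. Since $2^{6.8}>111$, the inequality holds in every case.
\end{proof}

\begin{proposition}\label{prop:nonpar}
If $M$ is not parabolic, then \eqref{eq:star} holds.
\end{proposition}

\begin{proof}
Suppose first that $T=\PSU_4(q)$. Then $h\ge q^2(q^3+1)/2$ by
\cite[Tables~8.10 and~8.11]{BHR}. If $q\ge4$, then
$\delta|\Aut(T)|<3q^{16}<q^{19}/14<h^{3.8}$. If $q=3$, then $h\ge126$ and
$|\Aut(T)|=26127360$. In both cases Lemma~\ref{lem:crit}(a) applies.

Now let $T$ be any other group on our list. By the Borel--Tits theorem
\cite[Theorem~3.1.3]{GLS3}, the normaliser of a nontrivial $p$-subgroup of $T$ lies
in a proper parabolic subgroup. Hence $O_p(M)=1$. The group
$J=\widehat M\F_Q^\times\le\GL_n(Q)$ therefore has $O_p(J)=1$, and
$w(J)=(Q-1)w(M)$. By Proposition~\ref{prop:PW}(c), it suffices to prove
\begin{equation}\label{eq:nonpar}
\eta\,\gamma(Q)^n\le h^{2.8},\qquad\text{where }\eta=o/(Q-1).
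\end{equation}

\step{Step 1. The case $Q\ge4$.}
For unitary groups, $\eta\le2$ and $\mu(T)>q^{2n-3}$. So \eqref{eq:nonpar} follows
from $2^{n+1}\le q^{2.6n-8.4}$, which holds for $n\ge6$.

For linear and symplectic groups, $\mu(T)>q^{n-1}$, and we need
$2^n\eta\le q^{1.3n-2.8}$. This holds for $n\ge5$, as $\eta\le q$ and
$2^n\le q^{n/2}$. It holds for $n=4$, as $\eta=4/3$ for $q=4$ and $\eta\le2$
otherwise. It holds for $n=3$ and $q\ge5$, as $\eta=1/2$ for $q=5$, $\eta=8/5$ for
$q=16$, and $\eta\le1$ otherwise. We defer $\PSL_3(4)$ to Step~3.

For orthogonal groups, $\mu(T)>q^{n-2}$, and we need $2^n\eta\le q^{1.3n-5.6}$. If
$T\ne\PO_8^+(q)$, this follows from $\eta\le2$, noting that $q\ge5$ when $n=7$. For
$\PO_8^+(q)$ with $q\ge5$, it follows from $\eta\le6$. For $\PO_8^+(4)$ we have
$\eta\gamma(4)^8=2^{34}<5525^{2.8}=\mu(T)^{2.8}$.

\step{Step 2. The case $Q\le3$, in large dimension.}
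Put $l=\lfloor n/2\rfloor$. We have the following data.
\[
\begin{array}{l|c|c|l|r}
T&n_0&\eta\le&\mu(T)\ge&\text{value at }n=n_0\\\hline
\PSL_n(2)&5&2&2^n-1&31\\
\PSL_n(3)&5&2&(3^n-1)/2&121\\
\PSp_n(2)&8&1&2^{l-1}(2^l-1)&120\\
\PSp_n(3)&6&1&(3^n-1)/2&364\\
\PO_n^\pm(2)&10&2&(2^l+1)(2^{l-1}-1)&495\\
\Omega_n(3)&9&1&3^l(3^l-1)/2&3240\\
\PO_n^\pm(3)&12&4&(3^l+1)(3^{l-1}-1)/2&88330
\end{array}
\]
Using $\gamma(2)<5$ and $\gamma(3)<12$, one checks \eqref{eq:nonpar} in each row at
$n=n_0$. Raising $n$ by $i$ multiplies the bound for $\mu(T)$ by at least $q^i$.
Since $\gamma(q)<q^{2.8}$, inequality \eqref{eq:nonpar} holds for all $n\ge n_0$.

\step{Step 3. The remaining groups.}
For each group below, \eqref{eq:nonpar} holds whenever $h\ge h_1$. The last column
lists the nonparabolic maximal subgroups with $h<h_1$. These are taken from
\cite{ATLAS}, and from the tables in \cite[Chapter~8]{BHR} for $n=10$.
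\[
\begin{array}{l|c|r|l}
T&\eta\le&h_1&M\ \text{(index)}\\\hline
\PSL_3(3)&1&15&\text{none}\\
\PSL_3(4)&4&33&\text{none}\\
\PSL_4(3)&2&45&\text{none}\\
\PSp_6(2)&1&32&\PSU_4(2).2\ (28)\\
\PO_8^+(2)&6&200&\PSp_6(2)\ (120)\\
\PO_8^-(2)&2&130&\text{none}\\
\Omega_7(3)&1&500&2.\PSU_4(3).2\ (351),\ \ \PSL_4(3).2\ (378)\\
\PO_8^+(3)&12&3000&\Omega_7(3)\ (1080)\\
\PO_8^-(3)&2&1600&\Omega_7(3).2\ (1107)\\
\PO_{10}^\pm(3)&4&12000&\Omega_9(3).2\ (9801),\ \ \Omega_9(3)\ (9882)
\end{array}
\]
Each listed subgroup has one nonabelian composition factor, and
$3\,o\,c(M)\le3\cdot24\cdot4<28^{1.8}\le h^{1.8}$. So Lemma~\ref{lem:crit}(b)
applies.
\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

After Lemma~\ref{lem:index}, three exceptional families remain.

\begin{proposition}\label{prop:E}
Inequality \eqref{eq:star} holds for $T=E_6(q)$, $E_7(q)$ and $E_8(q)$.
\end{proposition}

\begin{proof}
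Put $D=78$, $133$, $248$ respectively. The order formulas give $|T|>q^{D-3}$ and
$\delta|\Aut(T)|<q^{D+3}$. Hence Lemma~\ref{lem:crit}(a) applies if $h$ is at least
$q^{22}$, $q^{36}$, $q^{67}$ respectively.

By the main theorem of Liebeck and Saxl \cite{LS}, a nonparabolic maximal subgroup
has order less than $q^{53}$, $q^{82}$, $q^{137}$ respectively. Its index is
therefore large enough.

Let $M$ be parabolic, with unipotent radical of order $q^u$, so that $h\ge q^u$. In
Bourbaki order, the values of $u$ are
\[
\begin{array}{c|l}
E_6&16,\ 21,\ 25,\ 29,\ 25,\ 16\\
E_7&33,\ 42,\ 47,\ 53,\ 50,\ 42,\ 27\\
E_8&78,\ 92,\ 98,\ 106,\ 104,\ 97,\ 83,\ 57
\end{array}
\]
(see \cite[Section~7]{Zheng}). This leaves only the Levi types $D_5$ and $A_5$ in
$E_6$, the types $D_6$ and $E_6$ in $E_7$, and the type $E_7$ in $E_8$. In the simply
connected group, such a Levi complement has a quasisimple normal subgroup of index
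$q-1$ whose centre has order at most $6$ \cite[Chapters~12 and~24]{MT}. Thus $M$ has
one nonabelian composition factor, and $c(M)<6q^{u+1}$. As $o\le3q$ and $u\ge16$, we
get
\[
3\,o\,c(M)<54q^{u+2}<q^{u+8}<h^{1.8}.
\]
So Lemma~\ref{lem:crit}(b) applies.
\end{proof}

\section{Completion of the proof}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By the classification of finite simple groups, Lemma~\ref{lem:index} and the
propositions of Sections~\ref{sec:small}--\ref{sec:exceptional} cover all cases.
\end{proof}

\begin{lemma}\label{lem:local}
Let $T$ be a nonabelian simple group, and suppose that all primitive groups of order
less than $|T|$ are good. If $B\le\Aut(T)$ does not contain $T$, then
\[
\delta w(B)\le[T:B\cap T]^{r_0}.
\]
Equality holds only if $T=\PSL_2(8)$ and $B$ is the stabiliser in $\Aut(T)$ of a
point of the projective line.
\end{lemma}

\begin{proof}
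Put $U=B\cap T$, and choose a maximal subgroup $M$ of $T$ containing $U$. We have
$w(B)\le[B:U]w(U)$ and $[B:U]\le|\Out(T)|$. If $U\ne M$, then
Proposition~\ref{prop:chain}, applied inside $M$, gives
\begin{equation}\label{eq:descend}
w(U)\le\delta^{-1}[M:U]^{r_0}w(M).
\end{equation}
So the lemma holds, with strict inequality, whenever $M$ satisfies \eqref{eq:star}.
It remains to treat the two exceptions in Theorem~\ref{thm:uniform}.

If $T=\PSL_2(8)$ and $M$ is parabolic, then $\delta|\Out(T)|w(M)=168\delta=9^{r_0}$.
The inequality follows as before. Equality requires $U=M$ and $[B:U]=3$, that is,
$B=N_{\Aut(T)}(M)$.

If $T=\PSL_3(3)$ and $M$ is parabolic, then $\delta w(M)=432\delta<13^{2.8}$. The
outer automorphisms interchange the two classes of maximal parabolic subgroups. So
if $U=M$, then $B=M$ and we are done. If $U\ne M$, the factor $\delta^{-1}$ in
\eqref{eq:descend} outweighs $|\Out(T)|=2$.
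\end{proof}

\begin{theorem}\label{thm:prim}
Let $G$ be primitive of degree $n\ge2$, with point stabiliser $M$. Then
$\delta w(M)\le n^{r_0}$. Equality holds only if
$G=\mathrm{P\Gamma L}_2(8)\wr W_j$ in its product action, for some $j\ge0$.
\end{theorem}

\begin{proof}
We argue by induction on $|G|$. If $G$ is affine, then Theorem~C gives
$\delta w(M)\le n^\beta<n^{r_0}$.

Otherwise, let $S=T_1\times\dots\times T_k$ be the socle, as in
Section~\ref{sec:PW}. Let $K$ be the kernel of the action of $M$ on the simple
factors, and put $P=M/K\le\Sym(k)$. Then $M\cap S\le K$, and $K/(M\cap S)$ embeds in
the soluble group $\Out(T)^k$. By Proposition~\ref{prop:PW}(b), we have
$\delta w(M)\le\delta^kw(K)$.

In case (II), inequalities \eqref{eq:out} and \eqref{eq:degree} give
\[
\delta w(M)\le\bigl(\delta|\Out(T)|\bigr)^k\mu(T)^{k/2}<\mu(T)^{2.5k}<n^{r_0}.
\]

In case (I), let $B_i\le\Aut(T_i)$ be the group induced by $K$, and let $R_i<T_i$ be
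the projection of $M\cap S$. Then $R_i\trianglelefteq B_i$ and $B_i/R_i$ is soluble.
As $T_i$ is perfect, $B_i$ does not contain $T_i$. The group $K$ is a subdirect
product of the $B_i$, and $M\cap S\le\prod_i(B_i\cap T_i)$. By Lemmas~\ref{lem:w}(a)
and~\ref{lem:local},
\[
\delta w(M)\le\prod_{i=1}^k\delta w(B_i)
\le\prod_{i=1}^k[T_i:B_i\cap T_i]^{r_0}\le[S:M\cap S]^{r_0}=n^{r_0}.
\]

Suppose that equality holds. Then $P=W_j$ for some $j$, by
Proposition~\ref{prop:PW}(b). By Lemma~\ref{lem:local}, $T=\PSL_2(8)$ and each $B_i$
is a point stabiliser $\mathrm{A\Gamma L}_1(8)$. These groups are soluble and
$w(K)=\prod_iw(B_i)$, so $K=\prod_iB_i$. Hence $SK=\Aut(T)^k$ and
$G=SM=\Aut(T)\wr W_j$. After conjugating by an element of $S$, we have
$K=\mathrm{A\Gamma L}_1(8)^k$. By maximality,
$M=N_G(K)=\mathrm{A\Gamma L}_1(8)\wr W_j$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{thm:prim}, every primitive group is good. So the inequality follows
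from Proposition~\ref{prop:chain}. If equality holds, then $\ell=1$ in that
proposition, and $H$ is maximal. Its core $C$ lies in $H_{sX}$, so the primitive group
$X/C$ attains equality in Theorem~\ref{thm:prim}. The converse is
Proposition~\ref{prop:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Put $N=H_{sX}$. For every soluble $U\trianglelefteq H$, Theorem~A gives
\begin{equation}\label{eq:final}
[U:U\cap N]=w(UN/N)\le w(H/N)\le\delta^{-1}[X:H]^{r_0}.
\end{equation}
Taking $U=H$ proves (iii).

Next take $U=H_\fF$. Then $U\cap N$ is an $\fF$-subgroup that is subnormal in $X$, so
it lies in $X_\fF$. Hence $|H_\fF|\le\delta^{-1}[X:H]^{r_0}|X_\fF|$. Since
$|X|=[X:H][H:H_\fF]|H_\fF|$, this proves (ii). Part (i) is the case in which $\fF$ is
the class of all soluble groups.

For (iv), apply \eqref{eq:final} with $H=N_X(U)$, and note that
$U\cap N\le\Rad(X)$.
\end{proof}

\end{document}
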